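\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\CMT}{C_{\mathrm{MT}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title[Simple zeros of almost every Dirichlet $L$-function]{Simple and distinct zeros of almost every Dirichlet $L$-function from microscopic to arbitrary heights}
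\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
List the nontrivial zeros of $L(s,\chi)$, with multiplicity, in order of distance from the real axis, and let $1\le H\le\exp\sqrt{\log Q}$. We prove that all but $O(Q^2/H)$ primitive characters of conductor at most $Q$ have the following property: for every $n\ge H$, at least $0.6725\,n$ of the first $n$ zeros are simple and on the critical line, and at least $0.8362\,n$ are distinct. Thus the two-thirds theorem holds for almost every individual Dirichlet $L$-function, at all heights simultaneously, starting from a bounded number of zeros. We also prove the averaged bounds of Hua and Yang for every large prime modulus $q$ in the whole range $T\ge H_0/\log q$, where $H_0$ depends only on the permitted error. The main step is a concentration estimate for the Hilbert--Schmidt norm of a compression of Weil's form. At low heights it follows from a weighted large sieve inequality with constant $1+o(1)$, proved here for arbitrary sequences of length up to $Q^{2-\eta}$. At large heights it follows from Young's large sieve for rationals. All results are unconditional.
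\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive character of conductor $q>1$, and let $\rho=\beta+i\gamma$ run over the nontrivial zeros of $L(s,\chi)$. An interval of length $T$ within distance $O(T)$ of the origin should contain about
\[
 h_q(T)=\frac{T}{2\pi}\log\bigl(q(1+T)\bigr)
\]
ordinates. The scale is microscopic when $h_q(T)$ is bounded, that is, when $T\ll1/\log q$. We ask how many of these zeros are simple and on the critical line for one given character. The relevant constants are
\[
 \CMT=\frac32-\frac1{\sqrt2}\cot\frac1{\sqrt2}=0.6725007\ldots,
 \qquad C_d=\frac{1+\CMT}2=0.8362503\ldots.
\]
Theorem~\ref{thm:intervals} shows that almost every $\chi$ has a proportion $\CMT-\eps$ of simple critical zeros, and a proportion $C_d-\eps$ of distinct zeros, in every such interval for which $h_q(T)$ is large. One exceptional set serves for all heights.

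The constant $\CMT$ was obtained for the simple zeros of $\zeta(s)$ by Montgomery and Taylor, assuming the Riemann hypothesis \cite{Mo73,Mo75}. The hypothesis was removed by an argument found by Claude and verified by Alp\"oge and Furman \cite{AF}. That argument applies a rank--trace inequality to Weil's form, whose inertia had been studied by Bombieri \cite{Bo}. Lamzouri \cite{La} gave another proof, and the constant for $\zeta(s)$ has since been raised slightly; see \cite{Kn}. The theorem of \cite{AF} also covers a fixed $L(s,\chi)$ as $T\to\infty$. Its mean value estimate controls primes up to $T$, whereas the constant $\CMT$ requires primes up to nearly $qT$. For an individual character it therefore gives this constant only when $\log T/\log q$ is large.

At lower heights the known proportions are family averages. Results from mollifier methods include \cite{CIS,Di,Ji,So}. Alp\"oge and Furman record the proportion $0.811$ on average over characters and moduli. Under the generalized Riemann hypothesis, the same family has at least $11/12$ of its zeros simple \cite{CLLR}, and its higher correlations were studied by Chandee and Lee \cite{CL}. The closest work to ours is that of Hua and Yang \cite{HY1}. They obtain $\CMT$ and $C_d$ after summing over the characters of one prime modulus, in the range
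\[
 (\log\log q)^{1+\eta}/\log q\le T\le(\log q)^{A_0}.
\]
Their sequel \cite{HY2} keeps these constants while $\log T=o(\log q)$, and gives smaller ones when $T$ is a power of $q$. They point out that nothing follows for an individual character, and that their argument does not reach $T\asymp1/\log q$. Indeed, each of the unconditional averages above leaves room for a positive proportion of characters with no critical zero at all in the range considered. We rule this out for the family of all primitive characters. We also extend the theorem of Hua and Yang, with its full constants, from a large constant multiple of $1/\log q$ to arbitrary heights.

The proof has four steps. First, a log-free density estimate confines the zeros of most $L$-functions to a logarithmic neighbourhood of the critical line, measured in mean spacings. Second, the explicit formula reduces the Hilbert--Schmidt norm of a compression of Weil's form to a quadratic expression $\cE(\chi)$ in prime sums. Third, we bound $\cE(\chi)$ by its expected value for most individual characters. This is the main new step. It is a fourth moment problem in which the leading constant must be exact, and in which no logarithm may be lost at the microscopic scale. Theorem~\ref{thm:sieve} supplies a large sieve inequality of this precision, and a theorem of Young \cite{Yo} takes over once $T$ exceeds a small power of the conductor. Fourth, we apply the rank--trace inequality to each character separately. The reduction to one interval is in Section~2, and the limitations of the method are described in Section~10.

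\section{Main theorems, notation, and reduction}

\subsection{Main theorems and counting conventions}
List the nontrivial zeros of $L(s,\chi)$ with multiplicity, in order of increasing $|\gamma|$, breaking ties arbitrarily. There are $\asymp Q^2$ primitive characters of conductor at most $Q$.

\begin{theorem}[The first $n$ zeros of almost every $L$-function]\label{thm:main}
Let $Q\ge3$ and $1\le H\le\exp\sqrt{\log Q}$. All but $O(Q^2/H)$ primitive characters $\chi$ of conductor at most $Q$ have the following property. For every $n\ge H$, at least $0.6725\,n$ of the first $n$ zeros of $L(s,\chi)$ are simple and on the critical line, and the first $n$ zeros include at least $0.8362\,n$ distinct points. The implied constant is absolute.
\end{theorem}

For an interval $I$, let $\cN_\chi(I)$ count the zeros with $\gamma\in I$, with multiplicity. Let $\cN^s_{0,\chi}(I)$ count those which are simple and have $\beta=1/2$, and let $\cN_{d,\chi}(I)$ count the distinct ones. Each endpoint of $I$ may be included or excluded. For $A\ge1$, call $I$ \emph{$A$-admissible} if $I\subset[-A|I|,A|I|]$. The intervals $[-T,T]$, $(0,T]$ and $(T,2T]$ are all $2$-admissible.

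\begin{theorem}[All admissible intervals simultaneously]\label{thm:intervals}
Fix $\eps>0$ and $A\ge1$, and let $Q\ge3$ and $1\le H\le\exp\sqrt{\log Q}$. All but $O_{\eps,A}(Q^2/H)$ primitive characters $\chi$ of conductor $q\le Q$ satisfy
\begin{equation}\label{eq:main}
\begin{gathered}
 \cN_\chi(I)\le(1+\eps)h_q(|I|),\\
 \cN^s_{0,\chi}(I)\ge(\CMT-\eps)h_q(|I|),\qquad
 \cN_{d,\chi}(I)\ge(C_d-\eps)h_q(|I|)
\end{gathered}
\end{equation}
for every $A$-admissible interval $I$ with $h_q(|I|)\ge H$. If instead $H=Q^\sigma$ with $\sigma>0$ fixed, the number of exceptions is $O_{\eps,A,\sigma}(Q^{2-\delta})$ for some $\delta=\delta(\eps,\sigma)>0$.
\end{theorem}

\begin{remark}[Prime conductors]\label{rem:prime}
There are $\asymp Q^2/\log Q$ characters of prime conductor at most $Q$. Let $U\to\infty$ arbitrarily slowly, and take $H=U\log Q/(4\pi)$. It follows that for almost all primes $q\le Q$ and almost all $\chi\pmod q$, the bounds \eqref{eq:main} hold on $(T,2T]$ for every $T\ge U$.
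\end{remark}

\begin{theorem}[Every prime modulus, at every height]\label{thm:prime}
For each $\eps>0$ there are $H_0$ and $q_0$ such that, for every prime $q\ge q_0$, every $T\ge H_0/\log q$ and $I=(T,2T]$,
\[
 \frac{\sum_{\chi\ne\chi_0}\cN^s_{0,\chi}(I)}{\sum_{\chi\ne\chi_0}\cN_\chi(I)}\ge\CMT-\eps,
 \qquad
 \frac{\sum_{\chi\ne\chi_0}\cN_{d,\chi}(I)}{\sum_{\chi\ne\chi_0}\cN_\chi(I)}\ge C_d-\eps,
\]
where the sums run over the nonprincipal characters modulo $q$.
\end{theorem}

\subsection{Auxiliary data and normalization}
Fix a small $\eps>0$ and $A\ge1$. Write $e(x)=e^{2\pi ix}$ and
\[
 \cJ(v)=\iint|u-u'|\,v(u)v(u')\,du\,du'.
\]
Let $v_*$ be the multiple of $\cos(\sqrt2u)$ on $[-\frac12,\frac12]$ which has integral one. The function $v_*(u)+\int|u-u'|v_*(u')\,du'$ is even and has zero second derivative on this interval, so it is constant there. Evaluating it at $0$ gives the Montgomery--Taylor identity $\int v_*^2+\cJ(v_*)=2-\CMT$. By approximating $\sqrt{v_*}$ in $L^4$, we choose $0<\lambda<1$ and a real even $\psi\in C^\infty(\R)$, supported in $[-\lambda/2,\lambda/2]$, such that $v=\psi^2$ satisfies
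\begin{equation}\label{eq:window}
 \int v=1,\qquad \int v^2+\cJ(v)\le2-\CMT+\eps .
\end{equation}
Fix also a smooth function $0\le\omega_0\le1$, supported in $[\eps,1-\eps]$, with $\int\omega_0\ge1-3\eps$. Put $\eta=1-\lambda$, and fix any
\[
 0<\theta\le\min(\eps^2,\eta/24).
\]

Let $\cF_Q$ be the set of primitive characters with conductor in $(Q/2,Q]$. When $Q$ is prime, let $\cG_Q\subset\cF_Q$ consist of those with conductor $Q$. For an $A$-admissible interval $I$ of length $T$, set
\[
 \cL=\log(Q(1+T)),\qquad h=\frac{T\cL}{2\pi},\qquad X=e^{\lambda\cL},
\]
\[
 \alpha_n=\frac{\log n}{\cL},\qquad b_n=\frac{\Lambda(n)}{\cL\sqrt n}.
\]
We represent a zero $\rho$ by
\[
 z=\frac{\cL}{2\pi}\bigl(\gamma-i(\beta-\tfrac12)\bigr).
\]
By the functional equation, the multiset of these points is invariant under $z\mapsto\bar z$. The interval $I$ becomes an interval $J\subset[-Ah,Ah]$ of length $h$. If $a$ is its left endpoint, put $\omega(s)=\omega_0((s-a)/h)$.

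We call $T\le Q^\theta$ the \emph{low range} and $T>Q^\theta$ the \emph{high range}. Both $h$ and $Q$ are assumed large in terms of the fixed data. In the low range,
\begin{equation}\label{eq:low}
 \cL\le2\log Q,\qquad X\le Q^{1-\eta/2},\qquad h\le Q^{2\theta}.
\end{equation}
In the high range $X\le2T^{1+1/\theta}$. The constant in $O(\eps)$ is always absolute. Other implied constants may depend on the fixed data. The symbol $o(1)$ denotes a quantity which tends to zero as $\min(h,Q)\to\infty$, uniformly in $I$ and $\chi$. The letter $B$ denotes an arbitrarily large fixed exponent.

\subsection{Reduction to one interval}

\begin{proposition}[Fixed auxiliary data: one interval]\label{prop:one}
There is $\delta=\delta(\eta,\theta)>0$ such that
\[
\begin{gathered}
 \cN_\chi(I)\le(1+O(\eps))h,\\
 \cN^s_{0,\chi}(I)\ge(\CMT-O(\eps))h,\qquad
 \cN_{d,\chi}(I)\ge(C_d-O(\eps))h
\end{gathered}
\]
for all $\chi\in\cF_Q$ outside a proportion
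\begin{equation}\label{eq:exceptional}
 \ll\begin{cases}
 h^{-1}\bigl(1+\cL^{-3}\log^4(2+T)\bigr)+Q^{-\delta}&\text{in the low range},\\
 (QT)^{-\delta}&\text{in the high range}.
 \end{cases}
\end{equation}
\end{proposition}

Sections~3--8 establish the inputs. Section~9 proves the proposition and deduces the three theorems.

\section{Zero-density input}

We use three classical estimates. The first is the large sieve \cite{Ga}:
\begin{equation}\label{eq:LS}
 \sum_{\chi\in\cF_Q}\Bigl|\sum_{n\le N}c_n\chi(n)\Bigr|^2\ll(Q^2+N)\sum|c_n|^2.
\end{equation}
For the second, put $\xi_d=\mu(d)\min\{1,\log(R^2/d)/\log R\}$ for $d\le R^2$, and $\xi_d=0$ otherwise. The theorem of Barban and Vehov \cite{BV,Gr} gives
\begin{equation}\label{eq:BV}
 \sum_{n\le N}\frac1n\Bigl(\sum_{d\mid n}\xi_d\Bigr)^2\ll\frac{\log N}{\log R}\qquad(N\ge R\ge100).
\end{equation}
The third is needed only for Theorem~\ref{thm:prime}. It is Selberg's density theorem \cite{Se}, in the form due to Hiary and Zhao which is stated in \cite[Section~3]{HY1}. Let $q$ be a large prime, $\sigma\ge\frac12+8/\log q$, $|t_1|,|t_2|\le q^{1/20}$ and $t_2-t_1\ge21/\log q$. Then
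\begin{equation}\label{eq:Selberg}
 \sum_{\chi\in\cG_q}\#\{\rho:\beta\ge\sigma,\ t_1\le\gamma\le t_2\}
 \ll q^{1-(\sigma-1/2)/6}(t_2-t_1)\log q .
\end{equation}

\begin{lemma}[Logarithmic confinement]\label{lem:confine}
Consider the condition
\begin{equation}\label{eq:R1}
 |\Im z|\le\theta^{-1}\log(h+|\Re z|)\qquad\text{for every zero }z.
\end{equation}
In the high range it holds for every $\chi\in\cF_Q$. In the low range it fails for a proportion $O(1/h)$ of $\cF_Q$, and for a proportion $O(1/h)$ of $\cG_Q$.
\end{lemma}

\begin{proof}
Always $|\Im z|\le\cL/(4\pi)$. In the high range $\cL\le(2+1/\theta)\log h$, which gives \eqref{eq:R1}. In the low range the same trivial bound disposes of the zeros with $|\gamma|>Q^{1/25}$. By symmetry we need only consider $\beta>1/2$.

Let $j$ and $l\ge3$ be integers. We claim that, in either family, the proportion of characters having a zero with
\begin{equation}\label{eq:square}
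 j\le\Re z<j+1,\qquad l\le-\Im z<l+1,\qquad|\gamma|\le Q^{1/25}
\end{equation}
is $O(e^{-l/2})$. A zero violating \eqref{eq:R1} has $l\ge4\log(h+|j|)$. The claim therefore bounds the exceptional proportion by $O(\sum_j(h+|j|)^{-2})=O(1/h)$.

For $\cG_Q$ the claim follows from \eqref{eq:Selberg}, because $\beta-\frac12\ge\pi l/\log Q$ and $\pi/6>1/2$.

For $\cF_Q$, take $R=Q^{1/8}$ and $c_n=\sum_{d\mid n}\xi_d$. Then $c_1=1$ and $c_n=0$ for $1<n\le R$. Let $\Phi$ be smooth, equal to $1$ on $[0,\frac12]$ and zero on $[1,\infty)$, and put
\[
 P(s,\chi)=\sum_{n>R}c_n\Phi(n/Q^2)\chi(n)n^{-s}.
\]
Let $\rho$ be a zero as in \eqref{eq:square}, and let $Y\ge Q^{7/4}$. Apply Mellin inversion, move the contour to real part $-B$, and use the functional equation. The only residue is $L(\rho,\chi)=0$, so
\[
 \sum_m\Phi(m/Y)\chi(m)m^{-\rho}\ll\bigl(Q^{26/25}/Y\bigr)^B .
\]
Take $Y=Q^2/d$, multiply by $\xi_d\chi(d)d^{-\rho}$, and sum over $d$. This gives $P(\rho,\chi)=-1+O(1/Q)$. On the other hand, if $\Re s=\frac12+2\pi y/\cL$ with $y\ge0$, then \eqref{eq:LS} and \eqref{eq:BV} give
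\[
 \sum_{\chi\in\cF_Q}|P(s,\chi)|^2\ll Q^2R^{1-2\Re s}\le Q^2e^{-\pi y/4}.
\]
By subharmonicity, each character with a zero in \eqref{eq:square} contributes $\gg1$ to the integral of $|P|^2$ over the unit neighbourhood of the square in the $z$-plane. The claim follows.
\end{proof}

\section{The explicit formula and the compression}

Let $f(z)=\int\widetilde f(\alpha)e(\alpha z)\,d\alpha$, where $\widetilde f$ is continuous, piecewise smooth and compactly supported. For $\chi\in\cF_Q$ of conductor $q$, Weil's explicit formula \cite[Theorem~12.13]{MV} reads, in our coordinates,
\begin{equation}\label{eq:explicit}
 \sum_zf(z)=\int f(x)m(x)\,dx-\sum_nb_n\bigl\{\chi(n)\widetilde f(\alpha_n)+\bar\chi(n)\widetilde f(-\alpha_n)\bigr\}.
\end{equation}
Zeros are counted with multiplicity, and
\[
 m(x)=\frac1\cL\Bigl\{\log\frac q\pi+\Re\frac{\Gamma'}{\Gamma}\Bigl(\frac{2-\chi(-1)}4+\frac{\pi ix}{\cL}\Bigr)\Bigr\}.
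\]
By Stirling's formula the braces equal $\log Q+\log(1+T|x|/h)+O(1)$. Hence
\begin{equation}\label{eq:m}
 m(x)=1+O\Bigl(\frac{1+|\log(|x|/h)|}{\cL}\Bigr).
\end{equation}

Put $\widehat\psi(z)=\int\psi(u)e(uz)\,du$. This function is real on $\R$, and
\begin{equation}\label{eq:PW}
 \int_\R\widehat\psi(x)^2\,dx=1,\qquad
 \widehat\psi(x+iy)\ll e^{\pi|y|}(1+|x|)^{-B}.
\end{equation}
We use a continuous version of the Gabor matrix of \cite{AF,HY1}, namely
\[
 G(s,t)=\sum_z\widehat\psi(z-s)\widehat\psi(z-t)\qquad(s,t\in J).
\]
For a continuous kernel $K$, write
\[
 \tr K=\int K(s,s)\omega(s)\,ds,\qquad
 \norm K^2=\iint|K(s,t)|^2\omega(s)\omega(t)\,ds\,dt.
\]
For kernels of finite rank these are the trace and the squared Hilbert--Schmidt norm on $L^2(\omega\,ds)$. Define
\[
 w(\alpha,r)=\int\psi(\tfrac\alpha2+u)\psi(\tfrac\alpha2-u)e(-ru)\,du .
\]
This function is real, even in each variable, and zero for $|\alpha|\ge\lambda$. Moreover
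\begin{equation}\label{eq:w}
 w(0,0)=1,\qquad w(\alpha,r)\ll(1+|r|)^{-2},\qquad
 \int w(\alpha,r)^2\,dr=(v*v)(\alpha).
\end{equation}
The prime part of $G$, and its energy, are given by
\[
 D(s,t)=\sum_{n\le X}b_n\chi(n)\,e\bigl(-\tfrac12(s+t)\alpha_n\bigr)\,w(\alpha_n,s-t),
 \qquad \cE(\chi)=\norm{2\Re D}^2 .
\]
We also put
\[
 \Omega(\alpha,\alpha')=\iint e\bigl(-\tfrac12(s+t)(\alpha+\alpha')\bigr)
 w(\alpha,s-t)w(\alpha',s-t)\,\omega(s)\omega(t)\,ds\,dt
\]
and
\[
 D_1=\tr D,\quad D_2=\sum_nb_n\chi(n)\Omega(\alpha_n,0),\quad
 D_3=\sum_{m,n}b_mb_n\chi(mn)\Omega(\alpha_m,\alpha_n).
\]
Expanding the squares gives
\begin{equation}\label{eq:energy}
 \cE=2\norm D^2+2\Re D_3,\qquad
 \norm D^2=\sum_{m,n}b_mb_n\chi(m)\bar\chi(n)\Omega(\alpha_m,-\alpha_n).
\end{equation}

\begin{lemma}[Kernel estimates]
We have
\begin{gather}
 \Omega(\alpha,\alpha')\ll h(1+h|\alpha+\alpha'|)^{-B},\label{eq:Omega}\\
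 \sum_nb_n^2\,\Omega(\alpha_n,-\alpha_n)\le\bigl(\tfrac12\cJ(v)+o(1)\bigr)h,\label{eq:diagonal}
\end{gather}
and every term in \eqref{eq:diagonal} is nonnegative.
\end{lemma}

\begin{proof}
Use the variables $r=s-t$ and $u=(s+t)/2$. The $j$th derivative in $u$ of $\omega(u+r/2)\omega(u-r/2)$ is $O(h^{-j})$ and is supported in $J$. Integration by parts and \eqref{eq:w} give \eqref{eq:Omega}. Also $0\le\Omega(\alpha,-\alpha)\le h\,(v*v)(\alpha)$. Since $\sum_{n\le y}\Lambda(n)^2/n=\frac12\log^2y+O(\log y)$, partial summation gives
\[
 \sum_nb_n^2(v*v)(\alpha_n)=\int_0^1\alpha\,(v*v)(\alpha)\,d\alpha+O(1/\cL).
\]
The integral equals $\frac12\cJ(v)$ because $v$ is even.
\end{proof}

Note that $h|\alpha_m\pm\alpha_n|=T|\log(mn^{\pm1})|/(2\pi)$.

\begin{lemma}[The two traces]\label{lem:traces}
For every $\chi\in\cF_Q$,
\begin{align*}
 \tr G&\ge(1-3\eps)h-2|D_1|-o(h),\\
 \norm G&\le\Bigl(h\int v^2+4|D_2|+\cE(\chi)\Bigr)^{1/2}+o(\sqrt h).
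\end{align*}
\end{lemma}

\begin{proof}
The function $f(z)=\widehat\psi(z-s)\widehat\psi(z-t)$ has $\widetilde f(\alpha)=e(-\frac12(s+t)\alpha)w(\alpha,s-t)$. So \eqref{eq:explicit} gives
\[
 G(s,t)=w(0,s-t)-2\Re D(s,t)+E(s,t),
\]
where $E(s,t)=\int f(x)(m(x)-1)\,dx$. By \eqref{eq:m} and \eqref{eq:PW},
\[
 E(s,t)\ll\frac{E_0(s)}{\cL(1+|s-t|)^2},\qquad
 E_0(s)=\int\frac{1+|\log(|x|/h)|}{(1+|x-s|)^2}\,dx .
\]
We have $\int_J(1+|x-s|)^{-2}ds\ll(1+|x|/h)^{-2}$, so Cauchy--Schwarz gives $\int_JE_0^2\ll h$. Thus $\tr E\ll h/\cL$ and $\norm E^2\ll h/\cL^2$. Finally,
\[
 \norm{G-E}^2=\Omega(0,0)-4\Re D_2+\cE,\qquad \Omega(0,0)\le h\int v^2 .\qedhere
\]
\end{proof}

\section{A large sieve with asymptotically sharp constant}

With equal weights, the Farey fractions near a rational of small denominator have a local density which exceeds the mean by a constant factor. For this and other refinements of the large sieve see \cite{BR,ALS}. We remove the excess by giving more weight to small denominators.

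\begin{theorem}[Sharp weighted large sieve]\label{thm:sieve}
There is an absolute constant $0<\kappa\le1/4$ with the following property. Let $1\le\sqrt N\le R\le Q/2$, let $S(x)=\sum_{n\le N}c_ne(nx)$, and put $Z=\sum_{R<q\le Q}\varphi(q)q^{\kappa-2}$. Then
\[
 \frac1Z\sum_{R<q\le Q}q^{\kappa-2}\sumstar_{a\bmod q}|S(a/q)|^2
 \le\Bigl(1+O\Bigl(\frac N{R^2}+\Bigl(\frac RQ\Bigr)^\kappa\Bigr)\Bigr)\sum|c_n|^2,
\]
where the star restricts the sum to $(a,q)=1$.
\end{theorem}

The constant $1$ is attained when $S$ has a single term. The theorem rests on a one-sided counting estimate which holds for every interval.

\begin{lemma}[Weighted Farey counting]\label{lem:Farey}
If $\kappa$ is a sufficiently small absolute constant, then for all real $x$ and all $\Delta>0$,
\[
 \sum_{\substack{R<q\le Q,\ (a,q)=1\\ x\le a/q\le x+\Delta}}q^{\kappa-2}
 \le\frac{6}{\pi^2\kappa}\Delta Q^\kappa+R^{\kappa-2}.
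\]
\end{lemma}

\begin{proof}
The lattice $\{(q,(a-qx)/\Delta):a,q\in\Z\}$ has covolume $1/\Delta$. Reduced fractions in $[x,x+\Delta]$ with denominator at most $U$ correspond to its primitive points in the triangle
\[
 \mathcal T_U=\{(u_1,u_2):0\le u_2\le u_1\le U\}.
\]
Choose a basis $e_1,e_2$ whose lengths $l_1\le l_2$ are the successive minima. Then $l_1l_2\ge1/\Delta$. The line $\Z e_1$ accounts for at most one fraction, whose weight is at most $R^{\kappa-2}$.

Let $n'(U)$ count the lattice points of $\mathcal T_U$ outside $\Z e_1$, and let $n(U)$ count the primitive ones among them. Put $U_0=l_2/2$. Both counts vanish for $U<U_0$, since every point of $\mathcal T_U$ then has length less than $l_2$. For $U\ge U_0$, tile the plane by fundamental parallelograms, which have diameter at most $4U_0$. The triangle contains $O(U/l_1)=O(\Delta UU_0)$ multiples of $e_1$, so
\[
 n'(U)=\tfrac12\Delta U^2+O(\Delta UU_0).
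\]
M\"obius inversion now gives, for $U\ge U_0$,
\[
 n(U)=\sum_{d\le U/U_0}\mu(d)n'(U/d)=\frac3{\pi^2}\Delta U^2+O\bigl(\Delta U^{3/2}U_0^{1/2}\bigr).
\]
If $U_0>Q$ there is nothing more to count. Otherwise the remaining fractions have total weight at most
\begin{multline*}
 n(Q)Q^{\kappa-2}+(2-\kappa)\int_{U_0}^Qn(U)U^{\kappa-3}\,dU\\
 =\frac6{\pi^2\kappa}\Delta Q^\kappa-\Bigl(\frac{3(2-\kappa)}{\pi^2\kappa}+O(1)\Bigr)\Delta U_0^\kappa .
\end{multline*}
The constant in $O(1)$ is absolute for $0<\kappa\le1/4$. The last bracket is therefore positive when $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
We follow Gallagher \cite{Ga}. Put $\Delta=R^{-2}$ and $f=|S|^2$. Then
\[
 f(a/q)\le\int_{a/q}^{a/q+\Delta}\bigl(\Delta^{-1}f+|f'|\bigr),\qquad
 \int_0^1|f'|\le4\pi N\sum|c_n|^2 .
\]
Sum with the weights $q^{\kappa-2}$ and apply Lemma~\ref{lem:Farey}. The result is at most
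\[
 \Bigl(\frac{6Q^\kappa}{\pi^2\kappa}+R^\kappa\Bigr)\Bigl(1+\frac{4\pi N}{R^2}\Bigr)\sum|c_n|^2 .
\]
Since $Z=6Q^\kappa/(\pi^2\kappa)+O(R^\kappa)$ and $Z\asymp Q^\kappa$, the theorem follows.
\end{proof}

We pass to characters as Bombieri and Davenport do \cite{BD}, keeping the imprimitive characters so that almost no mass is lost.

\begin{corollary}[Multiplicative form]\label{cor:sieve}
Let $N,R,Q$ be as in Theorem~\ref{thm:sieve}, and let $y\ge1$. There are weights $\nu(\chi)\ge0$ on the primitive characters with the following properties.
\begin{enumerate}
\item[(i)] The weight depends only on the conductor $r$, vanishes unless $R/y<r\le Q$, and is $\gg Q^{-2}$ on $\cF_Q$.
\item[(ii)] $1-O(y^{-2})\le\sum_\chi\nu(\chi)\le1$.
\item[(iii)] If $c_n=0$ whenever $n$ has a prime factor at most $y$, then
\[
 \sum_\chi\nu(\chi)\Bigl|\sum_{n\le N}c_n\chi(n)\Bigr|^2
 \le\Bigl(1+O\Bigl(\frac N{R^2}+\Bigl(\frac RQ\Bigr)^\kappa\Bigr)\Bigr)\sum|c_n|^2 .
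\]
\end{enumerate}
\end{corollary}

\begin{proof}
For $\chi$ of conductor $r$, define
\[
 \nu(\chi)=\frac1Z\sum_{\substack{k\le y,\ (k,r)=1\\ R<rk\le Q}}\mu^2(k)(rk)^{\kappa-2}\frac r{\varphi(rk)} .
\]
The term $k=1$ gives the lower bound in (i).

Let $\varphi^*(r)$ be the number of primitive characters modulo $r$. A check on prime powers shows that
\[
 \sum_{rk=q,\ (r,k)=1}\mu^2(k)\,r\,\varphi^*(r)=\varphi(q)^2 .
\]
Without the condition $k\le y$, the total mass would therefore be exactly $1$. The terms with $k>y$ have mass at most
\[
 \frac1Z\sum_{k>y}\frac{k^{\kappa-2}}{\varphi(k)}\sum_{r\le Q/k}r^{\kappa-1}\ll\sum_{k>y}\frac1{k^2\varphi(k)}\ll y^{-2}.
\]
This proves (ii).

If $q=rk$ with $(r,k)=1$ and $(n,k)=1$, the Chinese remainder theorem gives
\[
 \sumstar_{a\bmod q}\bar\chi(a)e(an/q)=\mu(k)\bar\chi(k)\tau(\bar\chi)\chi(n),
\]
where the Gauss sum satisfies $|\tau(\bar\chi)|^2=r$. Distinct primitive characters induce orthogonal characters modulo $q$. By Bessel's inequality, the left side of (iii) is at most the left side in Theorem~\ref{thm:sieve}.
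\end{proof}

\section{The prime-side linear terms}

We need a band-limited majorant for counting zeros. Choose $M\ge1$ so large that
\[
 g(z)=(1+\eps)\int_{-\eps}^{1+\eps}M\Bigl(\frac{\sin\pi M(z-u)}{\pi M(z-u)}\Bigr)^2du
\]
is at least $1$ on $[0,1]$. Then $\int g=1+O(\eps)$, the transform $\widetilde g$ is supported in $[-M,M]$, and for real $x,y$,
\begin{equation}\label{eq:g}
 g(x)\asymp(1+|x|)^{-2},\qquad
 |g(x+iy)|+|g'(x+iy)|\ll e^{2\pi M|y|}(1+|x|)^{-2}.
\end{equation}
For an interval $K$ with left endpoint $a_K$, put
\[
 g_K(z)=g\bigl((z-a_K)/|K|\bigr),\qquad
 \ell(K)=\sum_nb_n\chi(n)\widetilde{g_K}(\alpha_n).
\]
Let $J_j=[-2^jAh,2^jAh]$ for $j\ge0$. Call $\chi$ \emph{regular} if it satisfies \eqref{eq:R1} and
\begin{equation}\label{eq:R2}
 |D_1|,|D_2|\le\eps h,\qquad|\ell(K)|\le\eps|K|\quad(K=J,J_0,J_1,\dots).
\end{equation}

\begin{lemma}[Regular characters]\label{lem:regular}
In the high range every $\chi\in\cF_Q$ is regular. In the low range the irregular characters form a proportion $O(1/h)$ of $\cF_Q$, and a proportion $O(1/h)$ of $\cG_Q$.
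\end{lemma}

\begin{proof}
Each sum in \eqref{eq:R2} has the form $\sum_{n\le X}c_n\chi(n)$ with
\[
 c_n\ll b_nU(1+U\alpha_n)^{-B},
\]
where $U=h$ or $U=|K|\ge h$. In the high range $U\alpha_n\gg T$, so the sum is $O(U\sqrt X\,T^{-B})=o(U)$. In the low range, partial summation gives $\sum|c_n|^2\ll1$. The mean square of the sum is then $O(1)$, by \eqref{eq:LS} for $\cF_Q$ and by orthogonality for $\cG_Q$. Hence \eqref{eq:R2} fails for a proportion $O(\sum_j(2^jh)^{-2})=O(h^{-2})$. Lemma~\ref{lem:confine} deals with \eqref{eq:R1}.
\end{proof}

\section{The prime-side second moment}

\begin{proposition}[The energy of an individual character]\label{prop:energy}
We have $\cE(\chi)\le(\cJ(v)+O(\eps))h$ for all $\chi\in\cF_Q$ outside the proportion \eqref{eq:exceptional}.
\end{proposition}

The proof occupies the next three subsections.

\subsection{Removal of the minor terms}
In the high range, \eqref{eq:Omega} gives $D_3\ll hXT^{-B}=o(h)$. In the low range $D_3$ is a character sum of length $X^2\le Q^2$, whose $l$th coefficient is
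\[
 \ll h\cL^{-2}(\Lambda*\Lambda)(l)\,l^{-1/2}(1+h\alpha_l)^{-3}.
\]
Since $\sum_{l\le y}(\Lambda*\Lambda)(l)^2/l\ll\log^4y$, the large sieve shows that $D_3$ has mean square $O(1)$ over $\cF_Q$. So $|D_3|\le\eps h$ outside a proportion $O(h^{-2})$.

Put $y=h$ in the low range and $y=1$ in the high range. Let $D^\sharp$ be the part of $D$ supported on primes $p>y$. We bound the remaining part for every character.

The higher prime powers in $(e^j,e^{j+1}]$ satisfy $\sum b_n\ll1/\cL$. By \eqref{eq:Omega}, their part of $D$ has squared norm
\[
 \ll h\cL^{-2}\cdot\cL(1+1/T)\ll h/\cL+1=o(h).
\]
For the primes $p\le h$ in the low range, fix $s-t$ and apply the mean value theorem of Montgomery and Vaughan \cite{MV74} in the variable $(s+t)/2\in J$. Since $v*v\le\int v^2\le2$, their part of $D$ has squared norm
\[
 \ll\sum_{p\le h}b_p^2(h+\cL p)\ll\frac{h\log h}\cL\le2\theta h,
\]
with absolute constants. As $\theta\le\eps^2$, we conclude that $\norm{D-D^\sharp}=O(\eps)\sqrt h$.

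Write
\[
 F(\chi)=\norm{D^\sharp}^2=\sum_{y<p,p'\le X}C(p,p')\chi(p)\bar\chi(p'),
\]
where $C(p,p')=b_pb_{p'}\Omega(\alpha_p,-\alpha_{p'})$, and put $F_0=\sum_pC(p,p)$. Then
\begin{equation}\label{eq:C}
 C(p,p')\ll h\,b_pb_{p'}\bigl(1+T|\log(p/p')|\bigr)^{-2},\qquad
 F_0\le\bigl(\tfrac12\cJ(v)+o(1)\bigr)h .
\end{equation}
By \eqref{eq:energy}, it remains to prove that $F(\chi)\le F_0+\eps h$ outside the proportion \eqref{eq:exceptional}.

\subsection{Concentration in the low range}
Apply Corollary~\ref{cor:sieve} with $N=X^2$, $R=Q^{1-\eta/4}$ and $y=h$. Let $0<\delta\le\kappa\eta/7$. By \eqref{eq:low}, the factor in part (iii) is $1+O(Q^{-\delta})$, and every conductor in the support of $\nu$ exceeds $Q^{1-\eta/3}$.

We first bound the mean of $F^2$ from above. If $c$ and $c'$ are sequences supported on primes, unique factorization gives
\[
 \sum_n|(c*c')(n)|^2\le\sum_p|c_p|^2\sum_p|c'_p|^2+\Bigl|\sum_pc_p\overline{c'_p}\Bigr|^2 .
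\]
Apply (iii) to the character sum $D^\sharp(s,t)D^\sharp(s',t')$, use this inequality, and integrate against $\omega$ in all four variables. We obtain
\begin{equation}\label{eq:upper}
 \sum_\chi\nu(\chi)F(\chi)^2\le\bigl(1+O(Q^{-\delta})\bigr)(F_0^2+V),\qquad
 V=\sum_{p,p'}|C(p,p')|^2 .
\end{equation}

Next we bound the mean of $F$ from below. For $(mn,r)=1$, the sum of $\chi(m)\bar\chi(n)$ over the primitive characters modulo $r$ is $\sum_{d\mid(r,m-n)}\varphi(d)\mu(r/d)$. Each $n\le X$ is congruent modulo $d$ to at most $X/d$ other integers in $[1,X]$. Hence, with $d(r)$ denoting the number of divisors,
\[
 \sum_{\chi\text{ primitive mod }r}\Bigl|\sum_{n\le X}c_n\chi(n)\Bigr|^2
 =\bigl(\varphi^*(r)+O(Xd(r))\bigr)\sum_{(n,r)=1}|c_n|^2 .
\]
If $\varphi^*(r)\ne0$, then $\varphi^*(r)\gg r/(\log\log r)^2$. For the conductors in question, $Xd(r)/\varphi^*(r)\ll Q^{-\delta}$. The coprimality condition removes from $F_0$ only
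\[
 \sum_{p\mid r,\ p>h}C(p,p)\ll\frac h{\cL^2}\sum_{p\mid r}\frac{\log^2p}h\le1 .
\]
Together with (i) and (ii), this gives
\begin{equation}\label{eq:lower}
 \sum_\chi\nu(\chi)F(\chi)\ge F_0-O(1+hQ^{-\delta}).
\end{equation}
The total mass of $\nu$ is at most $1$, and $F_0\ll h$. So \eqref{eq:upper} and \eqref{eq:lower} imply
\begin{equation}\label{eq:variance}
 \sum_\chi\nu(\chi)\bigl(F(\chi)-F_0\bigr)^2\ll V+h+h^2Q^{-\delta}.
\end{equation}

Finally we estimate $V$. By \eqref{eq:C},
\[
 V\ll h^2\sum_{h<p\le X}b_p^2\sum_{p\le p'\le X}\frac{b_{p'}^2}{(1+T\log(p'/p))^4}.
\]
For $Y\ge(2+T)^2$ we have
\[
 \sum_{Y\le p'\le Ye^{1/T}}\frac{\log p'}{p'}\ll\frac1T .
\]
This is Mertens' estimate when $T\le1$, and follows from the Brun--Titchmarsh inequality when $T>1$. For $p\ge(2+T)^2$ the inner sum is therefore $O(1/(\cL T))=O(1/h)$, and these primes contribute $O(h)$.

Primes with $h<p<(2+T)^2$ occur only when $T\ge1$. For them, extend the inner sum to all integers. Since $p>h\ge T$, it is $O(\cL^{-2}T^{-1}\log^2(2+T))$. The sum of $b_p^2$ over these primes is $O(\cL^{-2}\log^2(2+T))$. Altogether
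\[
 V\ll h\bigl(1+\cL^{-3}\log^4(2+T)\bigr).
\]
Insert this in \eqref{eq:variance}. Since $\nu\gg Q^{-2}$ on $\cF_Q$, Chebyshev's inequality gives the first case of \eqref{eq:exceptional}.

\subsection{Concentration in the high range}
Young's large sieve for rationals \cite[Theorem~1.1]{Yo} states that, for $Q,T,N\ge1$ and any $\eps'>0$,
\begin{multline}\label{eq:Young}
 \int_{T/2}^T\sum_{\chi\in\cF_Q}\Bigl|\sum_{\substack{N/2<mn\le N\\(m,n)=1}}c_{m,n}\chi(m)\bar\chi(n)(m/n)^{it}\Bigr|^2dt\\
 \ll_{\eps'}(QTN)^{\eps'}(Q^2T+N)\sum|c_{m,n}|^2 .
\end{multline}
Twisting the coefficients moves the range of integration to $[0,T/2]$. A dyadic decomposition extends the inner sum to all $mn\le N$. Put
\[
 W(t)=\sum_{p\ne p'}C(p,p')\chi(p)\bar\chi(p')(p/p')^{it}.
\]
Then $F(\chi)\le F_0+|W(0)|$, and
\[
 |W(0)|^2\ll\frac1T\int_0^{T/2}\bigl(|W(t)|^2+T^2|W'(t)|^2\bigr)\,dt .
\]
By \eqref{eq:C} and the bound $b_p^2\le1/p$,
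\begin{align*}
 \sum_{p\ne p'}|C(p,p')|^2\bigl(1+T^2\log^2(p/p')\bigr)
 &\ll h^2\sum_{n\le X}\frac1n\sum_{m>n}\frac1{m(1+T\log(m/n))^2}\\
 &\ll h^2\cL/T .
\end{align*}
Apply \eqref{eq:Young} to $W$ and $W'$ with $N=X^2\ll(QT)^{2-2\eta}$. For any $\eps'>0$ we get
\[
 \frac1{Q^2h^2}\sum_{\chi\in\cF_Q}|W(0)|^2\ll(QT)^{\eps'}\bigl(T^{-1}+(QT)^{-2\eta}\bigr).
\]
Here $T\ge(QT)^{\theta/2}$. Taking $\eps'=\theta/4$, the right side is $O((QT)^{-\theta/4})$. Chebyshev's inequality completes the proof of Proposition~\ref{prop:energy}, with $\delta=\min(\kappa\eta/7,\theta/4)$.\qed

\subsection{The mean for one prime modulus}

\begin{lemma}\label{lem:primeenergy}
If $Q=q$ is prime, then in both ranges
\[
 \sum_{\chi\in\cG_q}\cE(\chi)\le(\cJ(v)+o(1))qh .
\]
\end{lemma}

\begin{proof}
The formula defining $\cE$ is nonnegative for the principal character too, so we may include that character. By \eqref{eq:energy}, the average over all characters modulo $q$ is
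\[
 2\sum_{m\equiv n\not\equiv0}b_mb_n\Omega(\alpha_m,-\alpha_n)
 +2\Re\sum_{mn\equiv1}b_mb_n\Omega(\alpha_m,\alpha_n),
\]
with congruences modulo $q$. The terms $m=n$ of the first sum are covered by \eqref{eq:diagonal}. In the low range $X<q$, so that sum has no other terms. The second sum is then
\[
 \ll h\sum_{q<l\le X^2,\ l\equiv1}l^{-1/2}\ll hX/q=o(h).
\]
In the high range, distinct congruent $m,n\le X$ satisfy $T|\log(m/n)|\ge Tq/X\gg(qT)^\eta$. Also $T\log(mn)\ge T$. By \eqref{eq:Omega}, all the remaining terms contribute $o(h)$.
\end{proof}

\section{The zero side and its inertia certificate}

The usual bound of $O(\cL)$ zeros in a unit interval is too weak when $h$ is bounded. We derive a substitute from regularity.

\begin{lemma}[Zero counts]\label{lem:count}
If $\chi$ is regular, then $\cN_\chi(I)\le(1+O(\eps))h$. Moreover, for every $j\ge0$, the number of zeros with $\Re z\in J_j$ is $O(|J_j|^{5/4})$.
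\end{lemma}

\begin{proof}
Let $n(K)$ count the zeros with $\Re z\in K$, and put
\[
 \Theta=\max_{j\ge0}\,n(J_j)|J_j|^{-5/4}.
\]
The maximum exists by the Riemann--von Mangoldt formula. Let $K$ be one of $J,J_0,J_1,\dots$, and put $U=|K|$. Then $U\ge h$ and $K\subset[-AU,AU]$.

If $|\Re z|\le U^4$, then \eqref{eq:R1} gives $|\Im z|/U=o(1)$. By \eqref{eq:g},
\[
 \Re g_K(z)\ge(1-\eps)g_K(\Re z)\ge0 .
\]
If $|\Re z|>U^4$, the same two estimates give $g_K(z)\ll U^2|\Re z|^{-7/4}$. Summing dyadically, these zeros contribute $O(\Theta U^2(U^4)^{-1/2})=O(\Theta)$. Now apply \eqref{eq:explicit} to $g_K$, and use \eqref{eq:m} and \eqref{eq:R2}. This gives
\begin{equation}\label{eq:count}
 (1-\eps)\,n(K)\le(1+O(\eps))U+O\Bigl(\frac{U\log(2U/h)}\cL+\Theta\Bigr).
\end{equation}
Take for $K$ an interval $J_j$ at which the maximum is attained. Then $\Theta U^{5/4}\ll U\log U+\Theta$. Since $U\ge h$ is large, $\Theta\ll1$. The choice $K=J$ in \eqref{eq:count} now gives the first assertion.
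\end{proof}

The next lemma is the form of the rank--trace inequality of \cite{AF} that we need. The proof by an adapted orthonormal basis is in the spirit of \cite{La}.

\begin{lemma}[Rank--trace inequality]\label{lem:rank}
Let $P$ and $P'$ be symmetric operators of finite rank on a real Hilbert space. Suppose that $P\succeq0$ has rank and trace at most $k$, and that $P'$ has at most $k'$ positive eigenvalues. Then
\[
 4\tr(P+P')-\norm{P+P'}^2\le3k+4k'.
\]
\end{lemma}

\begin{proof}
Work in the span of the two ranges. Let $V_1$ be the positive spectral subspace of $P'$. Let $V_2$ be the orthogonal complement of $V_1$ in $V_1+\operatorname{ran}P$, and let $V_3=(V_1+V_2)^\perp$. Take an orthonormal basis adapted to this decomposition, and let $x_i$ be the diagonal entries of $P+P'$. The left side is at most $\sum(4x_i-x_i^2)$.

On $V_1$ there are at most $k'$ terms, each at most $4$. The form $P'$ is nonpositive on $V_2+V_3$. On $V_2$ there are at most $k$ entries, and their sum is at most $\tr P\le k$. Since $4x-x^2\le2x+1$, they contribute at most $3k$. On $V_3$ the operator $P$ vanishes, so every $x_i\le0$.
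\end{proof}

\begin{proposition}[Certificate for one character]\label{prop:certificate}
If $\chi$ is regular, then
\begin{align*}
 \cN^s_{0,\chi}(I)&\ge\Bigl(2-\int v^2-O(\eps)\Bigr)h-(1+\eps)\cE(\chi),\\
 2\cN_{d,\chi}(I)&\ge\Bigl(3-\int v^2-O(\eps)\Bigr)h-(1+\eps)\cE(\chi).
\end{align*}
\end{proposition}

\begin{proof}
Put $u_z(s)=\widehat\psi(z-s)$, and let $G_J$ be the part of $G$ coming from zeros with $\Re z\in J$. If $\Re z\notin J$ and $\omega(s)\ne0$, then
\[
 |\Re z-s|\ge\max(\eps h,|\Re z|-Ah)\gg h+|\Re z| .
\]
By \eqref{eq:R1} and \eqref{eq:PW}, such a zero has $\int|u_z|^2\omega\ll(h+|\Re z|)^{-2}$. Lemma~\ref{lem:count} shows that these quantities have sum $O(1)$. Hence $\tr(G-G_J)$ and $\norm{G-G_J}$ are both $O(1)$. Lemma~\ref{lem:traces} and \eqref{eq:R2} now give
\begin{equation}\label{eq:Mlower}
 \mathcal M:=4\tr G_J-\norm{G_J}^2\ge\Bigl(4-\int v^2-O(\eps)\Bigr)h-(1+\eps)\cE(\chi).
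\end{equation}

Let $k=\cN^s_{0,\chi}(I)$. Let $k'$ be the number of distinct multiple real zeros $z$, plus the number of distinct nonreal pairs $\{z,\bar z\}$, with $\Re z\in J$. Then
\[
 \cN_\chi(I)\ge k+2k',\qquad\cN_{d,\chi}(I)\ge k+k'.
\]
Write $G_J=P+P'$, where $P$ comes from the simple real zeros. Each of these contributes a positive operator of rank at most one, with trace at most one by \eqref{eq:PW}. A multiple real zero also contributes an operator of rank at most one. A nonreal pair contributes a positive multiple of
\[
 \Re u_z\otimes\Re u_z-\Im u_z\otimes\Im u_z .
\]
Thus $P'$ is nonpositive on a subspace of codimension at most $k'$. Lemma~\ref{lem:rank} gives $\mathcal M\le3k+4k'$, and so
\[
 \mathcal M\le k+2\cN_\chi(I),\qquad\mathcal M\le2\cN_{d,\chi}(I)+\cN_\chi(I).
\]
Combine these inequalities with \eqref{eq:Mlower} and Lemma~\ref{lem:count}.
\end{proof}

\section{Proof of the main theorems: assembly}

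\begin{proof}[Proof of Proposition~\ref{prop:one}]
By Lemma~\ref{lem:regular} and Proposition~\ref{prop:energy}, outside the proportion \eqref{eq:exceptional} the character is regular and $\cE(\chi)\le(\cJ(v)+O(\eps))h$. Apply Lemma~\ref{lem:count}, Proposition~\ref{prop:certificate} and \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
It suffices to prove \eqref{eq:main} with $O(\eps)$ in place of $\eps$. We may assume that $H$ and $Q$ are large. Discard the $O(Q)$ characters of conductor at most $\sqrt Q$, and cover the rest by dyadic families $\cF_{Q'}$ with $\sqrt Q\le Q'\le Q$.

For $T_0=2^j$, $j\in\Z$, consider the intervals in $[-3AT_0,3AT_0]$ which have endpoints in $\eps T_0\Z$ and length between $T_0/2$ and $4T_0$. There are $O(1)$ of these grid intervals for each $j$, and they are $6A$-admissible. Any $A$-admissible $I$ with $T_0\le|I|<2T_0$ satisfies $I^-\subset I\subset I^+$ for two grid intervals of length $(1+O(\eps))|I|$. The values of $h$ attached to $I^\pm$ and $Q'$ are $(1+O(\eps))h_q(|I|)$. All three counting functions increase with the interval. It is therefore enough to remove the exceptional sets of Proposition~\ref{prop:one}, applied with $6A$, for all grid intervals with $h\ge H/2$.

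We sum \eqref{eq:exceptional} over these intervals, starting with the low range. The terms $(Q')^{-\delta}$ total $O((Q')^{-\delta}\log Q')$. When $\log(2+T)\le(\log Q')^{3/4}$, the other term is $O(1/h)$. Since $h$ at least doubles with $T$, these terms total $O(1/H)$. For larger $T$ the other term is $O(\cL/h)=O(1/T)$, and these terms total $O(\exp(-(\log Q')^{3/4}))$. The high range contributes a geometric series with sum $O((Q')^{-\delta})$. For $H\le\exp\sqrt{\log Q}$, the exceptional proportion of $\cF_{Q'}$ is thus $O(1/H)$. Summing over $Q'$ proves the first assertion.

If $H=Q^\sigma$, choose $\theta\le\sigma/3$. By \eqref{eq:low}, only the high range then occurs, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:intervals} with $\eps=10^{-7}$, $A=1$, and $\max(1,H/2)$ in place of $H$. We may assume that $H\ge2$. Given $n\ge H$, define $T$ by $(1+\eps)h_q(T)=n$, and take $I=[-T/2,T/2]$. There are at most $n$ zeros with $\gamma\in I$, so all of them are among the first $n$. It remains to note that
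\[
 \frac{\CMT-\eps}{1+\eps}>0.6725,\qquad\frac{C_d-\eps}{1+\eps}>0.8362 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Take $Q=q$ and $A=2$. Then $h\ge H_0/(2\pi)$ is large. Sum Proposition~\ref{prop:certificate} over the regular characters in $\cG_q$, and extend the sum of $\cE(\chi)$ to all of $\cG_q$ by positivity. Lemmas~\ref{lem:regular} and~\ref{lem:primeenergy}, with \eqref{eq:window}, give
\[
 \sum_{\chi\ne\chi_0}\cN^s_{0,\chi}(I)\ge(\CMT-O(\eps))qh,\qquad
 \sum_{\chi\ne\chi_0}\cN_{d,\chi}(I)\ge(C_d-O(\eps))qh .
\]
It remains to show that $\sum_{\chi\ne\chi_0}\cN_\chi(I)\le(1+O(\eps))qh$. In the high range every character is regular, so this follows from Lemma~\ref{lem:count}.

In the low range we use Selberg's estimate \cite[Theorem~8]{Se}: the sum of $S(t,\chi)=\pi^{-1}\arg L(\frac12+it,\chi)$ over $\chi\ne\chi_0$ is $O(q)$ for $|t|\le q^{1/20}$. As in \cite[Section~3]{HY1}, the argument principle then gives
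\[
 \sum_{\chi\ne\chi_0}\cN_\chi(I)=\frac{qT\log q}{2\pi}+O\bigl(qT\log(T+2)+q\bigr)
\]
with an absolute constant. Since $T\le q^\theta$ and $\theta\le\eps$, this is at most $(1+O(\eps))qh$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Uniformity and limitations}

The parameters are chosen in the order $\eps,A$; then $\psi,\omega_0,M$; then $\theta$; and last the lower bounds for $h$ and $Q$. None depends on the character or the height. The proportions of $\cF_Q$ removed for one interval are as follows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Source&Low range&High range\\
\midrule
Zeros outside \eqref{eq:R1}&$O(h^{-1})$&none\\
Linear sums and $D_3$&$O(h^{-2})$&none\\
Small primes and prime powers&none&none\\
Concentration of $F$&$O(h^{-1}(1+\cL^{-3}\log^4(2+T))+Q^{-\delta})$&$O((QT)^{-\delta})$\\
\bottomrule
\end{tabular}
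\end{center}

\subsection*{The constant}
We have not improved the Montgomery--Taylor constant. At bounded height, the variance of $F$ involves character sums of length $X^2$ in a family of size $Q^2$. This forces $\lambda<1$, although the mean of $F$ alone can be treated with longer sums.

\subsection*{Smaller families}
For one modulus $q$ at bounded height, the same restriction becomes $X<\sqrt q$, for which the certificate gives no simple zeros. This is why Theorem~\ref{thm:prime} is an average. For prime conductors, Remark~\ref{rem:prime} gives individual bounds once $T\to\infty$, but not at the microscopic scale. We prove nothing at low height for a character specified in advance.

\subsection*{The lower endpoint}
The threshold $H_0$ in Theorem~\ref{thm:prime} and the implied constant in Theorem~\ref{thm:main} have not been computed. The results say nothing about a window containing only a few zeros, or about vanishing at $s=1/2$.

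\section{Conclusion}
Outside a proportion $O(1/H)$ of the primitive characters, each Dirichlet $L$-function has at least $67.25\%$ of its first $n$ zeros simple and on the critical line, for every $n\ge H$. The passage from family averages to individual characters comes from the concentration of the prime-side energy, which Theorem~\ref{thm:sieve} and Young's inequality together establish at all heights.

\end{document}
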